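\documentclass[final,1p,times]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{frontmatter}

\title{Devaney chaos implies multi-dimensional Li-Yorke chaos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T\curvearrowright X$ be a topological semiflow on a Polish space, where $T$ is $\mathbb{R}_+$, $\mathbb{Z}_+$ or any abelian topological group. We give a short proof of the following theorem, due to Dai and Tang for $T=\mathbb{R}_+$.
\begin{itemize}
\item If there are a periodic point $p$ and a dense orbit with empty interior, then there is an uncountable set all of whose finite subsets are jointly recurrent and jointly proximal to $p$. Hence Devaney chaos $\Rightarrow$ multi-dimensional Li-Yorke chaos.
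\end{itemize}
The proof enlarges a countable chaotic set by one point, found by Baire's theorem in $X$ and then moved along its orbit. It needs no subsystem, no inheritance of recurrence, no product space and no Kuratowski-Mycielski theorem. For non-discrete abelian groups it gives an uncountable set where Dai and Tang obtain an infinite one. The same lemma shows:
\begin{itemize}
\item A weakly-mixing semiflow of any abelian topological semigroup on a non-singleton Polish space is densely multi-dimensional Li-Yorke chaotic.
\end{itemize}
Direct proofs of their theorems on sensitivity and on Li-Yorke chaos of non-abelian weakly-mixing actions are also included.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}
A \textit{topological semiflow} $(T,X)$ consists of a topological semigroup $T$, a nonempty space $X$ and a jointly continuous map $(t,x)\mapsto tx$ of $T\times X$ to $X$ with $s(tx)=(st)x$. A neutral element $e$, if there is one, acts as the identity. When $T$ is a group we speak of a \textit{flow}.

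Dai and Tang \cite{DT} studied three kinds of chaotic behavior of semiflows, described in \S\S\ref{sec1.1}--\ref{sec1.3}. Their main theorem says that Devaney chaos implies multi-dimensional Li-Yorke chaos, and our purpose is to prove it in a simpler way. The whole proof is Lemma~\ref{lem-main} together with Theorem~\ref{thm-main} and Corollary~\ref{cor-dev}. The remaining parts of the paper cover the other results announced in the abstract of \cite{DT}, apart from an example. Nothing is assumed beyond elementary topology, Baire's theorem and Zorn's lemma.

\subsection{Sensitivity}\label{sec1.1}
A semiflow on a uniform space $X$ is \textbf{\textit{sensitive}} if there is an entourage $\varepsilon$ such that each nonempty open set contains points $y,w$ with $(ty,tw)\notin\varepsilon$ for some $t\in T$. By the triangle inequality this is equivalent to the usual definition, in which $y$ is prescribed. The following is \cite[Proposition~2.8]{DT}.
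\begin{itemize}
\item \textit{A topologically transitive semiflow with dense almost periodic points is sensitive if it is non-minimal, and also if it is non-equicontinuous with $T$ abelian and $X$ compact Hausdorff} (see Proposition~\ref{prop-sens} in \S\ref{sec2.1}).
\end{itemize}
Our argument in the non-minimal case is the standard one; compare \cite{GW,Moo,AD}. The other case is a form of the Auslander-Yorke dichotomy \cite{AY}. There we begin as in \cite[Proposition~2.6]{DT}, but finish directly, without the theorem on uniform almost periodicity quoted in that proof.

\subsection{Li-Yorke chaos}\label{sec1.2}
Let $(X,d)$ be a metric space. A \textbf{\textit{reference sequence}} is an increasing sequence $\mathcal{F}=\{F_n\}$ of compact subsets of $T$. Points $x,y$ form a \textit{Li-Yorke pair} relative to $\mathcal{F}$ if $d(t_nx,t_ny)\to0$ and $\liminf d(s_nx,s_ny)>0$ for some $t_n\in T$ and $s_n\in T\setminus F_n$. The semiflow is \textbf{\textit{densely Li-Yorke chaotic}} if for every $\mathcal{F}$ there is a dense uncountable set in which any two distinct points form such a pair.
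\begin{itemize}
\item \textit{Every weakly-mixing semiflow on a non-singleton Polish space is densely Li-Yorke chaotic} (see Proposition~\ref{prop-LY} in \S\ref{sec3.3}).
\end{itemize}
For maps this goes back to Iwanik \cite{Iw}. It contains \cite[Propositions~3.21 and 3.22]{DT}, where $T$ is a group, or $T$ is abelian and $X$ is compact. The proof follows the pattern of Huang and Ye \cite[Lemma~3.1]{HY}.

\subsection{Multi-dimensional Li-Yorke chaos}\label{sec1.3}
Following \cite{DT}, we call $(T,X)$ \textbf{\textit{multi-dimensional Li-Yorke chaotic}} if for every $\mathcal{F}$ there is an uncountable set $\Theta\subseteq X$ such that any distinct $x_1,\dotsc,x_k\in\Theta$ satisfy
\begin{equation}\label{eq-md}
s_n(x_1,\dotsc,x_k)\to(x_1,\dotsc,x_k),\qquad t_n(x_1,\dotsc,x_k)\to(p,\dotsc,p)
\end{equation}
for some $s_n\in T\setminus F_n$, $t_n\in T$ and $p\in X$. We add the word \textit{densely} if $\Theta$ can be chosen dense. On Polish spaces we prove:
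\begin{itemize}
\item \textit{If $T$ is $\mathbb{R}_+$, $\mathbb{Z}_+$ or an abelian topological group, then a periodic point $p$ and a dense orbit with empty interior force multi-dimensional Li-Yorke chaos, with this $p$ in \eqref{eq-md}. So does Devaney chaos} (see Theorem~\ref{thm-main} and Corollary~\ref{cor-dev} in \S\ref{sec2.3}).
\item \textit{If $T$ is an abelian topological semigroup and $X$ is not a singleton, then weak mixing implies dense multi-dimensional Li-Yorke chaos} (see Proposition~\ref{prop-wm} in \S\ref{sec3.2}).
\end{itemize}
The first statement contains \cite[Propositions~2.14, 2.17 and 2.21]{DT}. For general abelian groups \cite[Proposition~2.14]{DT} gives only an infinite $\Theta$, so we also answer \cite[Question~2.19]{DT} for these groups. That question concerns all semigroups, and we do not settle it in general. The second statement contains \cite[Propositions~3.9, 3.10 and 3.13]{DT} and removes the discreteness assumption from the last of them, a point left open there.

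For a single map, Huang and Ye \cite{HY} proved that Devaney chaos implies Li-Yorke chaos. Stronger forms are due to Mai \cite{Mai}, by a direct construction, and to Akin, Glasner, Huang, Shao and Ye \cite{AGHSY}; see also Li, L\"u and Xiao \cite[\S3]{LLX}. The proof in \cite{DT}, like the treatment of periodic points in \cite{AGHSY}, passes to the stabilizer $S$ of $p$. It has three stages:
\begin{enumerate}
\item[(i)] restrict to the subsystem $Y=\overline{Sx_0}$, where $x_0$ has dense orbit, and show that $Y$ is perfect, using the inheritance of recurrence by $S$ (\cite[Theorem~1.4]{Fur} is cited for this);
\item[(ii)] show that the recurrent and the proximal $k$-tuples are residual in $Y^k$ for every $k$;
\item[(iii)] apply the Kuratowski-Mycielski theorem \cite{My,Ku}.
\end{enumerate}
Stage (i) is where the proof stops short for non-discrete groups.

We omit all three stages. The subsystem $Y$ is there to make all points approach the \textit{same} point of the periodic orbit. Instead, we allow a generic $y\in X$ to approach any point $q$ of that orbit, and afterwards replace $y$ by $ky$, where $kq=p$. The powers $Y^k$ are not needed either, because one subsequence of times serves all the points chosen so far, and so the next point has to satisfy a condition in one variable only.

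Two ingredients are borrowed. The remark that, by commutativity, limits along $s_n$ and $t_n$ pass from $x_0$ to its orbit is used in \cite{DT,LLX} and is classical. Combining Baire's theorem with a maximality argument is familiar for binary relations; see \cite[Lemma~3.1]{HY} and \cite[Proposition~3.18]{DT}. What we add is the correction along the orbit, and its use with nested subsequences to handle all $k$ at once.

\subsection{Standing notation}\label{sec1.4}
Our definitions are those of \cite{DT}. Let $N(U,V)=\{t\in T\,|\,tU\cap V\neq\emptyset\}$; for nonempty open $U,V$ we call this a \textit{hitting set}.
\begin{itemize}
\item $(T,X)$ is \textbf{\textit{topologically transitive}} if every hitting set is nonempty, \textbf{\textit{weakly-mixing}} if any two hitting sets meet, and \textbf{\textit{minimal}} if every orbit $Tx$ is dense.
\item A set $B\subseteq T$ is \textbf{\textit{syndetic}} if some compact $K\subseteq T$ has $Kt\cap B\neq\emptyset$ for all $t\in T$.
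\item A point $x$ is \textbf{\textit{periodic}} if $\{t\,|\,tx=x\}$ is syndetic, and \textbf{\textit{almost periodic}} if $\{t\,|\,tx\in U\}$ is syndetic for each neighborhood $U$ of $x$.
\item $(T,X)$ is \textbf{\textit{Devaney chaotic}} if it is topologically transitive and non-minimal and its periodic points are dense.
\end{itemize}
For a set $K$ of self-maps of $X$ we put $K^{-1}x=\{y\in X\,|\,x\in Ky\}$. ``Countable'' includes finite.

\section{Sensitivity, and Devaney chaos implying Li-Yorke chaos}\label{sec2}
We treat sensitivity in \S\ref{sec2.1}. The main theorem is proved in \S\ref{sec2.2} and \S\ref{sec2.3}, which do not depend on \S\ref{sec2.1}.

\subsection{Sensitivity}\label{sec2.1}

\begin{prop}\label{prop-sens}
Let $(T,X)$ be a semiflow on a uniform space.
\begin{enumerate}
\item[$(1)$] If it is topologically transitive and non-minimal with dense almost periodic points, then it is sensitive. In particular, Devaney chaos implies sensitivity.
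\item[$(2)$] If it is minimal and not sensitive, and $T$ is abelian, then it is equicontinuous at every point, and hence uniformly so when $X$ is compact.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Take an orbit closure $A\neq X$, a point $z\notin A$ and an open symmetric entourage $\varepsilon$ with $\varepsilon^3[z]\cap A=\emptyset$. Let $U$ be nonempty and open. Choose $r\in N(U,\varepsilon[z])$ and an almost periodic point $y$ in $U'=U\cap r^{-1}\varepsilon[z]$. There is a compact $K\subseteq T$ with $Kty\cap U'\neq\emptyset$ for all $t$. The set $V=\{v\,|\,rKv\subseteq\varepsilon[A]\}$ is open and contains $A$, so $tw\in V$ for some $w\in U$ and $t\in T$. Pick $k\in K$ with $kty\in U'$. Then $rkty\in\varepsilon[z]$ and $rktw\in\varepsilon[A]$, whence $(rkty,rktw)\notin\varepsilon$.

(2): Let $\varepsilon$ be a closed symmetric entourage and $x\in X$. There is a nonempty open $U$ with $tU\times tU\subseteq\varepsilon$ for all $t$. Fix $u\in U$, choose $r$ with $rx\in U$, and then $b$ with $bru\in U$. We have $(su,brsu)=(su,sbru)\in\varepsilon$ for all $s$. As $Tu$ is dense, $(z,brz)\in\varepsilon$ for all $z\in X$. For $v$ in the neighborhood $r^{-1}U$ of $x$ and any $t$, consecutive terms of
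\[
tx,\quad (tb)rx,\quad (tb)rv,\quad tv
\]
are therefore $\varepsilon$-close. Thus $(tx,tv)\in\varepsilon^3$, as required.
\end{proof}

\subsection{Adding one point to a chaotic set}\label{sec2.2}
Let $(X,d)$ be a Polish space. Fix $p\in X$ and two sequences $\{s_n\},\{t_n\}$ of continuous self-maps of $X$.

\begin{defn}\label{def-good}
A set $\Theta\subseteq X$ is \textbf{\textit{synchronized}} along an infinite set $I\subseteq\mathbb{N}$ if
\[
s_n\theta\to\theta\quad\textrm{and}\quad t_n\theta\to p\qquad(n\to\infty,\ n\in I)
\]
for every $\theta\in\Theta$. It is \textbf{\textit{good}} if each of its finite subsets is synchronized along some $I$.
\end{defn}

Suppose that $s_n\in T\setminus F_n$ and $t_n\in T$. Since $\{F_n\}$ increases, the condition $s_n\notin F_n$ survives passing to a subsequence and renumbering. So an uncountable good set is what \eqref{eq-md} asks for.

\begin{lem}\label{lem-main}
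Let $P\subseteq X$ be nonempty and compact, and let $K$ be a set of continuous self-maps of $X$ commuting with all $s_n$ and $t_n$. Put $g_n(y)=d(s_ny,y)+d(t_ny,P)$. Assume that
\begin{enumerate}
\item[$(\mathrm{a})$] $p\in Kq$ for every $q\in P$;
\item[$(\mathrm{b})$] $\inf_Ug_n\to0$ for every nonempty open set $U$;
\item[$(\mathrm{c})$] $K^{-1}\theta$ is nowhere dense for every $\theta\in X$.
\end{enumerate}
Then there is an uncountable good set. If $K=\{\mathrm{id}\}$, it can be chosen dense.
\end{lem}

\begin{proof}
The union of a chain of good sets is good, so by Zorn's lemma there is a maximal one. It suffices to show that any countable good set $\Theta=\{\theta_1,\theta_2,\dotsc\}$ can be enlarged.

Choose $n_1<n_2<\dotsb$ with $d(s_{n_j}\theta_i,\theta_i)+d(t_{n_j}\theta_i,p)<1/j$ for $i\le j$. Then all of $\Theta$ is synchronized along $I=\{n_1,n_2,\dotsc\}$. By (b), the open sets
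\[
G_m=\bigcup_{n\in I,\ n\ge m}\{y\,|\,g_n(y)<1/m\}
\]
are dense. By (c) and Baire's theorem, there is a point $y\in\bigcap_mG_m$ lying in none of the sets $K^{-1}\theta_i$. Along some infinite $J\subseteq I$ we have $g_n(y)\to0$ and, $P$ being compact, $t_ny\to q\in P$. By (a), $kq=p$ for some $k\in K$. Then $ky\notin\Theta$, and along $J$
\[
s_n(ky)=k(s_ny)\to ky,\qquad t_n(ky)=k(t_ny)\to kq=p.
\]
So $\Theta\cup\{ky\}$ is a larger good set.

If $K=\{\mathrm{id}\}$, the new point is $y$, which may be taken in any nonempty open set. Add one point from each member of a countable base, and apply Zorn's lemma to the good sets containing these points. This proves the lemma.
\end{proof}

\subsection{Devaney chaos implies multi-dimensional Li-Yorke chaos}\label{sec2.3}
In this subsection $X$ is Polish and $T$ is $\mathbb{R}_+$, $\mathbb{Z}_+$ or an abelian topological group. If $p$ is periodic, the definition provides a compact $K\subseteq T$ with
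\begin{equation}\label{eq-K}
p\in Kq\quad\textrm{for all }q\in Tp.
\end{equation}
The orbit $Tp$ is compact. Indeed, it equals $K^{-1}p$ if $T$ is a group, and otherwise it equals $\{tp\,|\,0\le t\le\tau\}$, where $\tau>0$ fixes $p$.

\begin{thm}\label{thm-main}
Suppose that $(T,X)$ has a periodic point $p$ and a dense orbit $Tx_0$ with empty interior. Then for every reference sequence $\{F_n\}$ there are $s_n,t_n\in T\setminus F_n$ which admit an uncountable good set. Hence $(T,X)$ is multi-dimensional Li-Yorke chaotic, and densely so if $p$ is a fixed point.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem-main} with $P=Tp$ and with $K$ from \eqref{eq-K}, taking $K=\{e\}$ if $p$ is fixed. Condition (a) is \eqref{eq-K}.

For compact $F\subseteq T$, the set $Fx_0$ is closed with empty interior. Therefore
\begin{equation}\label{eq-late}
\textrm{every nonempty open set contains a point $tx_0$ with $t\notin F$.}
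\end{equation}
So there are $s_n,t_n\notin F_n$ with $s_nx_0\to x_0$ and $t_nx_0\to p$. For $y=ax_0$ with $a\in T$, commutativity gives $s_ny\to y$ and $t_ny\to ap\in P$. Thus $g_n\to0$ pointwise on the dense set $Tx_0$, and (b) holds.

For (c), note that $K^{-1}\theta$ is closed because $K$ is compact. Suppose it contains a nonempty open set $U$, and pick $a$ with $ax_0\in U$. If $T$ is a group, then $\theta\in Tx_0$ and $U\subseteq K^{-1}\theta\subseteq Tx_0$, a contradiction. If $T=\mathbb{R}_+$ or $\mathbb{Z}_+$, then by \eqref{eq-late} also $bx_0\in U$ for some $b>a+\max K$. The orbit of $x_0$ then passes through $\theta$ at two different times, one in $a+K$ and one in $b+K$. So this dense orbit is compact and equals $X$, again a contradiction. The theorem follows.
\end{proof}

For $T=\mathbb{R}_+$ and $F_n=[0,n]$ we obtain $s_n\to\infty$ and $t_n\to\infty$ in \eqref{eq-md}, which is the form stated in the abstract of \cite{DT}.

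\begin{cor}\label{cor-dev}
If $(T,X)$ is Devaney chaotic, then it is multi-dimensional Li-Yorke chaotic.
\end{cor}

\begin{proof}
By transitivity and Baire's theorem there is a dense orbit $Tx_0$; we check that its interior is empty. By \eqref{eq-K}, a periodic orbit is the orbit of each of its points. If $ax_0$ and $bx_0$ are periodic, their orbits share $abx_0$ and so coincide. Thus, if $Tx_0$ contained a nonempty open set $U$, the periodic points of $U$ would lie in one compact periodic orbit $Q$. They are dense in $U$, so $U\subseteq Q$. Transitivity would give $Q=X$, and $(T,X)$ would be minimal. Hence Theorem~\ref{thm-main} applies.
\end{proof}

\begin{rem}\label{rem-cantor}
The Kuratowski-Mycielski theorem yields Cantor sets, although the statements above ask only for uncountable ones. Nothing is lost in this respect, as is known in general (\cite[Corollary~5.11]{Ak}; see also \cite[\S2]{LLX}). Here is a direct argument.

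An uncountable good set has a nonempty countable subset $D$ without isolated points. As in Lemma~\ref{lem-main}, the functions $f_n(y)=d(s_ny,y)+d(t_ny,p)$ tend to $0$ on $D$ along a subsequence. Start with a singleton $A_1\subseteq D$. Given the finite set $A_j\subseteq D$, choose $n_j>n_{j-1}$ with $f_{n_j}<1/j$ on $A_j$. Form $A_{j+1}$ by adjoining, for each $a\in A_j$, a point of $D\setminus\{a\}$ within $1/j$ of $a$, so close to $a$ that it too satisfies $f_{n_i}<1/i$ for all $i\le j$. The closure of $\bigcup_jA_j$ is perfect, and $f_{n_j}\le1/j$ on it. So there is a Cantor set on which both limits in \eqref{eq-md} are uniform.
\end{rem}

\section{Chaos of weakly-mixing dynamics}\label{sec3}
Throughout this section $(T,X)$ is a weakly-mixing semiflow on a non-singleton Polish space, $\{F_n\}$ is a reference sequence, and $U_1,U_2,\dotsc$ is a base of nonempty open sets. After one preliminary lemma, we treat abelian $T$ in \S\ref{sec3.2} and arbitrary $T$ in \S\ref{sec3.3}.

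\subsection{Leaving a compact set of times}\label{sec3.1}
Fix two points at distance $4\delta>0$, and let $A,B$ be the open $\delta$-balls around them. Since $N(\{x\},A)\cap N(\{x\},B)=\emptyset$, no point $x$ is isolated.

\begin{lem}\label{lem-escape}
For any compact $F\subseteq T$ and nonempty open $U$, there is a nonempty open $U'\subseteq U$ such that the nonempty set $N(U',A)\cap N(U',B)$ is disjoint from $F$.
\end{lem}

\begin{proof}
By joint continuity and compactness, we can choose $U'$ with $\mathrm{diam}(sU')\le2\delta$ for all $s\in F$. A set meeting both $A$ and $B$ has larger diameter.
\end{proof}

\subsection{Multi-dimensional Li-Yorke chaos}\label{sec3.2}

\begin{prop}\label{prop-wm}
If $T$ is abelian, then $(T,X)$ is densely multi-dimensional Li-Yorke chaotic. The point $p$ in \eqref{eq-md} may be prescribed, and both $s_n$ and $t_n$ may be taken outside $F_n$.
\end{prop}

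\begin{proof}
We first repeat Furstenberg's intersection argument \cite[Proposition~II.3]{Fur67}. Given nonempty open $U,V,U',V'$, take $t\in N(U,U')\cap N(V,V')$. By commutativity,
\[
N(U\cap t^{-1}U',\,V\cap t^{-1}V')\subseteq N(U,V)\cap N(U',V').
\]
Hence any finitely many hitting sets have a common element. Including among them the two sets of Lemma~\ref{lem-escape}, we can take this element outside any given compact set.

Fix $p\in X$ and $n$, and let $W$ be the open ball of radius $1/n$ around $p$. Choose $t_n\in\bigcap_{i\le n}N(U_i,W)\setminus F_n$. Next choose nonempty open sets $V_i\subseteq U_i\cap t_n^{-1}W$ of diameter less than $1/n$, and then $s_n\in\bigcap_{i\le n}N(V_i,V_i)\setminus F_n$. For each $i\le n$, some $y\in V_i$ has $s_ny\in V_i$, and so $d(s_ny,y)+d(t_ny,p)<2/n$. This is condition (b) of Lemma~\ref{lem-main} for $P=\{p\}$. With $K=\{\mathrm{id}\}$, condition (a) is trivial, and (c) holds because $X$ has no isolated points. That lemma completes the proof.
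\end{proof}

\subsection{Li-Yorke chaotic sets}\label{sec3.3}

\begin{prop}\label{prop-LY}
For any topological semigroup $T$, the semiflow $(T,X)$ is densely Li-Yorke chaotic.
\end{prop}

\begin{proof}
For $x\in X$ and $n\ge1$ consider the open sets
\[
P_n(x)=\{y\,|\,\exists t\in T\colon d(tx,ty)<1/n\},\qquad
S_n(x)=\{y\,|\,\exists s\notin F_n\colon d(sx,sy)>\delta\}.
\]
Each $S_n(x)$ is dense. Indeed, given a nonempty open $U$, Lemma~\ref{lem-escape} provides $s\notin F_n$ and two points of $U$ whose images under $s$ are more than $2\delta$ apart, and one of these images is more than $\delta$ from $sx$.

For each $n$ and $i$, the set $\{x\,|\,P_n(x)\cap U_i\neq\emptyset\}$ is open. It is dense because $N(V,W)\cap N(U_i,W)\neq\emptyset$ for all nonempty open $V$ and $W$, and $W$ may have diameter less than $1/n$. Let $Z$ be the residual intersection of these sets. For $x\in Z$, the set $L(x)=\bigcap_n\bigl(P_n(x)\cap S_n(x)\bigr)$ is residual and omits $x$, and each of its points forms a Li-Yorke pair with $x$.

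By Baire's theorem, any countable subset $\Theta$ of $Z$ whose distinct points form Li-Yorke pairs can be enlarged by a point of $U_i\cap Z\cap\bigcap_{x\in\Theta}L(x)$, for any $i$. Do this for $i=1,2,\dotsc$ in turn, starting from the empty set, and then pass to a maximal such subset of $Z$ by Zorn's lemma. The result is dense and uncountable, which proves the proposition.
\end{proof}

\end{document}
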